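\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\MM}{MM}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\poly}{poly}

\title{A Short Proof of the Fine-Grained Classification\\ of Dominating Patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a pattern graph $P$ on $k$ vertices. The Dominating $P$-Pattern problem asks whether a graph with $n$ vertices and $m$ edges has a dominating set that induces a copy of $P$. The main theorem of Dransfeld, K\"unnemann and Redzic (ESA 2025) bounds its complexity by
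\[ \left(n^{\rho(P)}m^{\frac{k-\rho(P)}{2}}\right)^{1+o(1)} \]
for an explicit parameter $\rho(P)$, provided that $k\ge16$, or that $\omega=2$ and $P\neq K_3$. Their proof designs separate algorithms for several families of patterns. Can one algorithm do the job?

We show that it can, for all patterns on at least four vertices. A branching procedure, justified by Hall's theorem, covers all solutions by product sets of one fixed shape. Hashing and matrix multiplication then search each product set in almost linear time. The smaller patterns take a few more lines. We also include a short proof of the matching conditional lower bound.
\end{abstract}

\section{Introduction}

A set $D$ of vertices \emph{dominates} a graph $G$ if every vertex outside $D$ has a neighbor in $D$. Many variants of this notion prescribe the graph that $D$ induces, for instance a clique, a matching or an independent set. The \emph{Dominating $P$-Pattern} problem captures all of these: for a fixed $k$-vertex graph $P$, decide whether $G$ has a dominating set $D$ with $G[D]\cong P$. We call such a set a \emph{solution}. As in earlier work, $G$ has $n$ vertices and $m=\Omega(n)$ edges.

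Two lines of research lead to the classification that we reprove.
\begin{itemize}
\item \emph{Dominating sets of size $k$.} Eisenbrand and Grandoni~\cite{EG} test many candidate sets at once by a matrix product, and P\u{a}tra\c{s}cu and Williams~\cite{PW} give a conditional lower bound. Fischer, K\"unnemann and Redzic~\cite{FKR} extend both results to sparse graphs. For $k=2$, they shrink the matrices by hashing in the style of a Bloom filter.
\item \emph{Dominating patterns.} K\"unnemann and Redzic~\cite{KR} treat cliques, independent sets and matchings. Dransfeld, K\"unnemann and Redzic~\cite{DKR} then classify all patterns other than the triangle, using a variant of a parameter of Alon~\cite{Alon}. Practical branching solvers are studied in~\cite{DKRW}.
\end{itemize}

The proof in~\cite{DKR} has separate parts for $K_4$, for the other patterns without isolated vertices, for patterns with one isolated vertex, and for patterns with several. Each part splits into further cases. Together they use factors consisting of edges and odd cycles, worst-case optimal joins, all-edges triangle counting, and the algorithms of~\cite{FKR,KR}. We ask: \emph{Is there a single elementary reason for the running time?}

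\paragraph*{Our results.}
We use the parameter of~\cite{DKR} in the following form.\footnote{In~\cite{DKR}, the set $S=\emptyset$ also competes, ties are broken in favor of larger sets, and $\rho(P)=-1$ if the empty set wins. This happens exactly when every nonempty $S$ has $|S|-|N(S)|<0$, so the two definitions agree.}

\begin{definition}\label{def:rho}
Let $\rho(P)$ be the least integer $\rho\ge-1$ such that $|N(S)|\ge|S|-\rho$ for every nonempty independent set $S$ of non-isolated vertices of $P$. Let
\[ t_P(n,m):=n^{\rho(P)}\,m^{\frac{k-\rho(P)}{2}}. \]
\end{definition}

Our contribution is a short proof of the main theorem of~\cite{DKR}. Here $\omega$ is the exponent of matrix multiplication and, as in~\cite{DKR}, algorithms may be randomized.

\begin{theorem}[Upper Bound]\label{thm:upper}
Suppose that $k\ge16$, or that $\omega=2$ and $P\ne K_3$. Then Dominating $P$-Pattern can be solved in time $(t_P(n,m)+m)^{1+o(1)}$.
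\end{theorem}

The term $m$ pays for reading the input and is not written in~\cite{DKR}. It is absorbed by $t_P(n,m)$ for every pattern except the edgeless graphs $K_1$ and $2K_1$, and it cannot be dropped altogether.\footnote{For $P=2K_1$ and $m=\Theta(n)$ we have $t_P=\Theta(\sqrt n)$, but $\Omega(n)$ probes are needed. Two disjoint stars of equal size, with centers $u,v$ and leaves $x_i,y_i$ respectively, form a yes-instance. Replacing any one edge $vy_i$ by $vx_i$ gives a no-instance. For $P=K_1$, expected time $O(t_P)=O(m/n)$ is possible if degrees are stored: inspect the degrees in the closed neighborhood of a random vertex.}

Both halves of the theorem come from one statement. Call an integer $q\ge1$ \emph{admissible} if a $p\times\lceil p^{1/q}\rceil$ matrix and a $\lceil p^{1/q}\rceil\times p$ matrix can be multiplied in time $p^{2+o(1)}$. Coppersmith~\cite{Cop} achieves this time for inner dimension up to $p^{0.294}$, so $q=4$ is admissible. If $\omega=2$, then so is $q=1$.

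\begin{theorem}\label{thm:general}
Let $q$ be admissible. If $k\ge4q$, or if $k=4q-1$ and $\rho(P)\ge0$, then all solutions can be listed with high probability in time $t_P(n,m)\cdot m^{o(1)}$.
\end{theorem}

For patterns with isolated vertices, the bound derived in~\cite[Section~3.3]{DKR} carries an extra factor $m^{(\omega-2)/2}$. Theorem~\ref{thm:general} avoids this factor for all $k\ge16$. To make the classification self-contained, we also prove the lower bound, by a lightly adapted form of the reduction in~\cite{DKR}.

\begin{theorem}[Conditional Lower Bound]\label{thm:lower}
Let $k\ge2$, $\gamma\in[1,2]$ and $\varepsilon>0$. An algorithm that solves Dominating $P$-Pattern in time $O(t_P(n,m)^{1-\varepsilon})$ on graphs with $m=\Theta(n^\gamma)$ would refute the $k$-Orthogonal Vectors Hypothesis.
\end{theorem}

\paragraph*{Technical Outline and Overview.}
Let $s\approx\sqrt m$. Then $t_P\approx s^k(n/s)^{\rho(P)}$, so apart from a correction factor we can afford $s$ choices per solution vertex. We decompose the solution according to which of its vertices have degree above $s$ in $G$. The resulting parts are just stars, pairs and single vertices. For each part we make at most one choice and postpone the others, recording each postponed choice as a \emph{menu} of $O(s)$ options. At least $(k-1)/2$ choices are postponed, and they are independent of each other. Thus $k\ge4q$ leaves $2q$ menus. We use $q$ of them to index the rows of a matrix product and $q$ to index its columns.

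This covering of the solutions (Lemma~\ref{lem:boxes}) is the new step. Its ingredients are familiar. The degree threshold is as in~\cite{AYZ}, and grouping light items while splitting heavy ones is standard load balancing for parallel joins~\cite{BKS}. Hall's theorem already plays a role in~\cite{Alon,DKR}, and isolated solution vertices are sought among the undominated vertices in~\cite{KR,DKR}. The domination test (Lemma~\ref{lem:pairs}) is the product of~\cite{EG} with the hashing of~\cite{FKR}, and we prove it in the form that we need.

\section{Preliminaries}

We write $G=(V,E)$ and $[r]=\{1,\dots,r\}$. Open and closed neighborhoods are denoted by $N(\cdot)$ and $N[\cdot]$. We abbreviate $\rho=\rho(P)$ and $t_P=t_P(n,m)$, and hidden constants may depend on $k$. The time to multiply an $a\times b$ and a $b\times c$ zero-one matrix over the integers is $\MM(a,b,c)$.

The \emph{volume} of a vertex is $\vol(v):=|N[v]|$, and $\vol(X):=\sum_{v\in X}\vol(v)$. Put $s:=\lceil\sqrt{n+2m}\rceil=\Theta(\sqrt m)$. Then
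\[ \vol(V)\le s^2,\qquad s\le n\le s^2,\qquad t_P=\Theta\big(s^k(n/s)^{\rho}\big). \]
A vertex is \emph{high} if its volume exceeds $s$, and \emph{low} otherwise. The set $H$ of high vertices has size at most $s$. The following pigeonhole argument appears in~\cite{BFK,FKR}.

\begin{observation}\label{obs:heavy}
Let $F\subseteq V$ and suppose that $Y=V\setminus N[F]$ is nonempty. At most $ks^2/|Y|$ vertices have volume at least $|Y|/k$, and every solution $D\supseteq F$ has such a vertex in $D\setminus F$.
\end{observation}
\begin{proof}
We have $\vol(V)\le s^2$, and the at most $k$ sets $N[u]$ with $u\in D\setminus F$ cover $Y$.
\end{proof}

We need two textbook facts.
\begin{itemize}
\item \emph{Hall's theorem with deficiency}~\cite{Ore}. Let $S$ be one side of a bipartite graph and let $\delta\ge0$. If every $S'\subseteq S$ has at least $|S'|-\delta$ neighbors, then some matching covers all but at most $\delta$ vertices of $S$.
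\item \emph{Star covers.} A graph without isolated vertices is spanned by vertex-disjoint stars, each with at least one leaf. Indeed, in a minimal edge cover every edge has an endpoint that lies in no other edge of the cover, so its components are stars.
\end{itemize}

\subsection{Hardness Assumptions}

An instance of \emph{$k$-Orthogonal Vectors} ($k$-OV) consists of sets $A_1,\dots,A_k\subseteq\{0,1\}^d$, each of size $n$. The task is to decide whether some tuple in $A_1\times\dots\times A_k$ is \emph{orthogonal}, meaning that in every coordinate at least one of its vectors is zero.

\begin{hypothesis}[$k$-OVH]
There is no $\varepsilon>0$ for which a bounded-error randomized algorithm solves $k$-OV in time $O(n^{k-\varepsilon}\poly(d))$.
\end{hypothesis}

This hypothesis was traditionally supported by the Strong Exponential Time Hypothesis, refutations of which were announced in October 2026 (see~\cite{ETH}). Theorem~\ref{thm:lower} is a reduction from $k$-OV itself and does not use that connection.

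\section{Algorithm for Dominating Patterns}

This section proves Theorems~\ref{thm:upper} and~\ref{thm:general}. We first cover the solutions by product sets, then give the domination test, and finally combine the two.

\subsection{Covering Solutions by Boxes}

\begin{definition}
A \emph{menu} is a family $L$ of at most $2s$ sets, each of one or two vertices, with $\sum_{X\in L}\vol(X)\le4s^2$. A \emph{box} of dimension $f$ consists of a set $F$ of $O(1)$ vertices and menus $L_1,\dots,L_f$. It \emph{contains} every set $F\cup X_1\cup\dots\cup X_f$ with $X_i\in L_i$ for all $i$.
\end{definition}

We use two kinds of menus.
\begin{itemize}
\item Any set of at most $s$ vertices is a menu, when viewed as a family of singletons. In particular, $H$ is a menu. We cut every set $U\subseteq V$, in the order of the vertex names, into $\lceil|U|/s\rceil$ such menus and call them the \emph{pieces} of $U$.
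\item Pack the low vertices greedily into \emph{groups}, closing a group as soon as its volume reaches $s$. This gives at most $s+1$ groups, each of volume at most $2s$. For a group $C$, let $E_C$ consist of the edges that join a vertex of $C$ to a low vertex. There are at most $2s$ of these, each of volume at most $2s$, so $E_C$ is a menu.
\end{itemize}

\begin{lemma}\label{lem:boxes}
Let $f\ge2$. Suppose that $k\ge2f$, or that $k=2f-1$ and $\rho\ge0$. In time $O(t_P)$ we can generate $O(t_P/s^f)$ boxes of dimension $f$ such that every solution is contained in one of them.
\end{lemma}

\begin{proof}
Start with $F=\emptyset$ and no menus, and extend the box by the moves below. In each move, $Y$ denotes $V\setminus N[F]$ for the current $F$. The \emph{weight} of a move is the number of solution vertices it is meant to handle.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l p{6.6cm} c c l}
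\hline
Move & Action & Weight & Menus & Choices\\
\hline
\textsc{Heavy} & Add to $F$ a vertex of volume at least $n/k$. & $1$ & $0$ & $O(s^2/n)$\\
\textsc{Star}$_j$, $j\ge1$ & Pick a group $C$ and append $j$ copies of $E_C$. & $j+1$ & $j$ & $O(s)$\\
\textsc{Pair} & Pick $u\in H$. Append a piece of $N[u]$ or, if $|Y|\le k\vol(u)$, alternatively a piece of $Y$. Then add $u$ to $F$. & $2$ & $1$ & $O(s)$\\
\textsc{Free} & Append a piece of $V$. & $1$ & $1$ & $O(n/s)$\\
\textsc{Single} & Append $H$ or, if $|Y|\le ks$, alternatively a piece of $Y$. & $1$ & $1$ & $O(1)$\\
\hline
\end{tabular}
\end{center}

The bound for \textsc{Heavy} is Observation~\ref{obs:heavy}. For \textsc{Pair}, each $u\in H$ offers $O(\vol(u)/s)$ pieces, and these numbers sum to $O(s)$.

We try all sequences of moves of total weight $k$ that obey the following rule. If $\rho=-1$, there is exactly one \textsc{Heavy} move and no \textsc{Free} move. If $\rho\ge0$, there is no \textsc{Heavy} move and there are at most $\rho$ \textsc{Free} moves.

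\medskip\noindent\emph{Dimension and number of boxes.}
A move of weight $w$ that appends $\ell$ menus has $O(s^{w-\ell})$ choices, times $s/n$ for \textsc{Heavy} and times $n/s$ for \textsc{Free}. There are $O(1)$ sequences of move types, so we obtain $O(s^{k-g}(n/s)^\rho)=O(t_P/s^g)$ boxes of each dimension $g$.

Every move except \textsc{Heavy} has $2\ell\ge w$. Hence $2g\ge k-1$, and $2g\ge k$ if $\rho\ge0$. Under either assumption of the lemma, $2g\ge2f-1$ and thus $g\ge f$. We remove the $g-f$ surplus menus by trying all ways to pick one member of each and add it to $F$. This leaves $O(t_P/s^f)$ boxes of dimension $f$, which contain the same sets as before.

All bounds in the last column are at least $1$, so the whole search tree also has $O(t_P/s^f)$ nodes. Each node costs $O(s^2)$ time, which is $O(t_P)$ in total.

\medskip\noindent\emph{Every solution is covered.}
Let $D$ be a solution. We describe a sequence of moves that handles each vertex of $D$ exactly once. After every move, the box contains the set of vertices handled so far.

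\begin{enumerate}
\item If $\rho=-1$, use \textsc{Heavy} to handle a vertex $h\in D$ of volume at least $n/k$, and put $D'=D\setminus\{h\}$. Otherwise put $D'=D$.
\end{enumerate}
Partition the low vertices of $D'$ into three sets: $R$ contains those with a low neighbor in $D'$, $I$ contains those that are isolated in $G[D]$, and $S$ contains the rest.
\begin{enumerate}\setcounter{enumi}{1}
\item The graph $G[R]$ has no isolated vertex, so it has a star cover. Handle each star with $j$ leaves by \textsc{Star}$_j$, picking the group $C$ of its center. All $j$ edges of the star lie in $E_C$.

\item The set $S$ is independent, none of its vertices is isolated in $G[D]\cong P$, and all its neighbors in $D'$ are high. By Definition~\ref{def:rho}, every nonempty $S'\subseteq S$ has at least $|S'|-\rho$ neighbors in $D$. If $\rho=-1$, at least $|S'|$ of them lie in $D'$. Hall's theorem therefore matches all but at most $\max\{\rho,0\}$ vertices of $S$ to high neighbors in $D'$. Handle each matching edge by \textsc{Pair}, picking its high endpoint $u$ and the piece of $N[u]$ that holds the other endpoint. Handle each unmatched vertex of $S$ by \textsc{Free}.

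\item Take the vertices $z\in I$ one at a time. Since $F\subseteq D\setminus\{z\}$ and $z$ has no neighbor in $D$, we have $z\in Y$. If $|Y|\le ks$, handle $z$ by \textsc{Single}. Otherwise, Observation~\ref{obs:heavy} gives a vertex $u\in D\setminus F$ with $\vol(u)\ge|Y|/k>s$. Thus $u$ is high. It is still unhandled, because every high vertex handled so far was added to $F$. Handle $u$ and $z$ together by \textsc{Pair}, with the piece of $Y$ that holds $z$.

\item All remaining vertices of $D$ are high. Handle each by \textsc{Single}, with the menu $H$.
\end{enumerate}
This sequence has total weight $k$ and obeys the rule, and its box contains $D$.
\end{proof}

As an illustration, let $P=K_4$. After \textsc{Heavy}, a triangle remains. If it has three, two, one or no low vertices, it is handled by \textsc{Star}$_2$, by \textsc{Star}$_1$ and \textsc{Single}, by \textsc{Pair} and \textsc{Single}, or by three \textsc{Single} moves, respectively. In each case there are at least two menus.

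\subsection{Checking Domination}

Families of sets may have repeated members, and each set is given as a list of its elements. Condition~(b) below is needed only for patterns with at most three vertices.

\begin{lemma}\label{lem:pairs}
Let $q$ be admissible and $Y\subseteq V$. Let $\mathcal A,\mathcal B$ be families of subsets of $Y$ such that the sizes of all their members sum to $O(s^{q+1})$. Suppose that
\[ \text{(a) } |\mathcal A|,|\mathcal B|=O(s^q),\qquad\text{or}\qquad\text{(b) } q=1\text{ and }|\mathcal A|\cdot|\mathcal B|=O(s^2). \]
Then the pairs $(A,B)\in\mathcal A\times\mathcal B$ with $A\cup B=Y$ can be listed with high probability in time $s^{2q+o(1)}$.
\end{lemma}

\begin{proof}
We may assume that $Y$, $\mathcal A$ and $\mathcal B$ are nonempty. If $A\cup B=Y$, then one of the two sets has size at least $|Y|/2$. By symmetry, it suffices to list the pairs with $|A|\ge|Y|/2$. Discard the smaller members of $\mathcal A$ and let $a$ be the number that remain. Split $\mathcal B$ into $O(\log n)$ classes according to the least power of two $r\ge\max\{1,|B|\}$, and consider one class, with $b$ members. Since $r\le2|Y|\le4|A|$ and $r\le2|B|+1$, we have
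\begin{equation}\label{eq:sizes}
a|Y|,\ ar,\ br=O(s^{q+1}).
\end{equation}

Draw a uniformly random function $\varphi\colon Y\to[2r]$. Say that $(A,B)$ \emph{passes} if $\varphi(Y\setminus A)\subseteq\varphi(B)$. A pair with $A\cup B=Y$ always passes. Any other pair misses some $y\in Y$, and it passes only if $\varphi(y)\in\varphi(B)$. This has probability at most $|B|/(2r)\le1/2$. We report the pairs that pass in all of $O(\log n)$ independent rounds. The error probability is then at most $n^{-c}$, for any desired constant $c$.

To carry out one round, form the $a\times2r$ matrix whose rows are the indicator vectors of the sets $\varphi(Y\setminus A)$, and the $2r\times b$ matrix whose columns are those of the sets $[2r]\setminus\varphi(B)$. By~\eqref{eq:sizes}, this takes time $O(s^{q+1})\le O(s^{2q})$. A pair passes exactly if its entry in the product is zero.

In case (a), let $p=\max\{a,b\}$, so that $p=O(s^q)$ and $pr=O(s^{q+1})$. Cutting the inner dimension into blocks of length $\lceil p^{1/q}\rceil$ gives
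\[ \MM(a,2r,b)\le\Big(1+\frac{2r}{p^{1/q}}\Big)p^2s^{o(1)}=\big(p^2+2pr\cdot p^{1-1/q}\big)s^{o(1)}\le s^{2q+o(1)}. \]
In case (b) we have $\omega=2$. Cutting both matrices into squares of side $\min\{a,2r,b\}$ gives $\MM(a,2r,b)\le(ar+br+ab)s^{o(1)}\le s^{2+o(1)}$.
\end{proof}

\subsection{Putting the Algorithm Together}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Apply Lemma~\ref{lem:boxes} with $f=2q$. For each box $(F;L_1,\dots,L_{2q})$, let $Y=V\setminus N[F]$ and form the families
\[ \mathcal A=\big(Y\cap N[X_1\cup\dots\cup X_q]\big)_{X_i\in L_i},\qquad
\mathcal B=\big(Y\cap N[X_{q+1}\cup\dots\cup X_{2q}]\big)_{X_i\in L_i}. \]
Each has at most $(2s)^q$ members. The volume bound for menus shows that each has total size at most $q\cdot4s^2\cdot(2s)^{q-1}$ and can be built in time $O(s^{q+1})$.

The set $F\cup X_1\cup\dots\cup X_{2q}$ dominates $G$ exactly if the corresponding pair satisfies $A\cup B=Y$. So Lemma~\ref{lem:pairs}(a) lists the dominating sets in the box in time $s^{2q+o(1)}$. There are $O(s^{2q})$ of them, and we keep those that induce $P$, at the cost of $O(1)$ searches in sorted adjacency lists per set. Over all $O(t_P/s^{2q})$ boxes, the time is $t_P\cdot s^{o(1)}$, including the removal of duplicates by sorting. A union bound over the boxes controls the error.
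\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
For $k\ge16$, apply Theorem~\ref{thm:general} with $q=4$. Now let $\omega=2$. With $q=1$, the same theorem covers all patterns with $k\ge4$. It also covers the three-vertex patterns with one or two edges, since these have a vertex of degree one and hence $\rho\ge0$. The pattern $K_1$ only requires looking for a vertex of degree $n-1$. As $K_3$ is excluded, it remains to treat $k=2$ and the edgeless pattern $3K_1$, which are known from~\cite{FKR,KR} and follow from Lemma~\ref{lem:pairs} as well.

If $k=2$, let $F=\emptyset$. If $P=3K_1$, try $F=\{h\}$ for each of the $O(m/n)$ vertices $h$ of volume at least $n/3$. Every solution contains one of these sets $F$, and its two other vertices lie in $Y=V\setminus N[F]$. In particular, we can skip $F$ if $Y$ is empty. By Observation~\ref{obs:heavy}, one of the two vertices has volume at least $|Y|/k$, and the families
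\[ \mathcal A=\big(Y\cap N[u]\big)_{\vol(u)\ge|Y|/k},\qquad\mathcal B=\big(Y\cap N[v]\big)_{v\in Y} \]
satisfy $|\mathcal A|\cdot|\mathcal B|\le ks^2$. Each has total size at most $\vol(V)\le s^2$. We apply Lemma~\ref{lem:pairs}(b) and test whether a reported set $F\cup\{u,v\}$ induces $P$. This takes time $m^{1+o(1)}$ for $k=2$, and $(m/n)\cdot m^{1+o(1)}=t_P\cdot m^{o(1)}$ for $P=3K_1$.
\end{proof}

\begin{remark}
The proof adapts directly to other bounds on matrix multiplication.
\begin{itemize}
\item For any $\omega$, the computation in case (a) with $q=1$ gives $(p^\omega+2pr\cdot p^{\omega-2})s^{o(1)}\le s^{\omega+o(1)}$. So every pattern with $k\ge4$ takes time $t_P\cdot m^{(\omega-2)/2+o(1)}$. For $K_4$, this is the bound of~\cite{DKR}.
\item If $q$ is admissible and $k\ge8q$, the algorithm can be made deterministic. Take boxes of dimension $4q$ and omit the hashing. Since $|Y|\le s^2$, each box costs $\MM((2s)^{2q},s^2,(2s)^{2q})=s^{4q+o(1)}$. (The algorithms of~\cite{DKR} for $k\ge3$ use randomness only for small cliques and for patterns with isolated vertices.)
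\item A recent preprint~\cite{Uzn} shows that $q=2$ is admissible. With this bound, which is not used above, the threshold $16$ in Theorem~\ref{thm:upper} drops to $8$, and all patterns with $k\ge16$ are solved deterministically.
\end{itemize}
\end{remark}

\section{Conditional Lower Bounds}

The construction below is that of~\cite{DKR}, which builds on~\cite{PW,FKR,KR}. We add padding to fix the density. We also keep the graphs implicit, so that the argument applies even when $t_P=O(m)$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume $\varepsilon<1$. Let $A_1,\dots,A_k$ be a $k$-OV instance with sets of size $n$ and dimension $d$. Put $m=n^\gamma$ and $t=t_P(n,m)$. Note that $t\ge m^{3/2}/n\ge\sqrt n$.

\medskip\noindent\emph{Sizes.}
If $\rho\ge0$, take a set $S$ that attains equality in Definition~\ref{def:rho}, and let $T=N(S)$. If $\rho=-1$, let $S=\emptyset$ and let $T$ consist of any one vertex of $P$. In both cases $T$ is nonempty and disjoint from $S$, and $|S|-|T|=\rho$. Name the vertices of $P$ by $[k]$ so that $1\in T$, and let
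\[ n_i=n\ \text{ for }i\in S,\qquad n_i=\lceil m/n\rceil\ \text{ for }i\in T,\qquad n_i=\lceil\sqrt m\rceil\ \text{ otherwise}. \]
Then $n_i\le n$ and $\prod_in_i=\Theta(t)$. Since $N(S)\subseteq T$ and $S$ has no isolated vertex, we have $n_in_j=O(m)$ for every edge $ij$ of $P$, and $n_i^2=O(m)$ for every isolated vertex $i$.

\medskip\noindent\emph{Construction.}
Split each $A_i$ into $O(n/n_i)$ nonempty parts of size at most $n_i$. For each of the $O(n^k/t)$ ways to choose parts $V_1\subseteq A_1,\dots,V_k\subseteq A_k$, define a graph as follows.
\begin{enumerate}
\item Take $V_1,\dots,V_k$ as disjoint vertex sets. Join $V_i$ completely to $V_j$ if $ij\in E(P)$, and make $V_i$ a clique if $i$ is isolated in $P$.
\item For each $i$, add $k+1$ \emph{guards}, each with neighborhood $V_i$.
\item For each coordinate, add a vertex adjacent to the vectors that are zero in it.
\item Add $nd$ padding vertices, join them completely to $V_1$, and make $\lceil(nd)^{\gamma/2}\rceil$ of them a clique.
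\end{enumerate}
The graph has $\Theta(nd)$ vertices. It has $\Theta((nd)^\gamma)$ edges, because only $O(md)$ edges lie outside the padding clique.

\medskip\noindent\emph{Correctness.}
A dominating set of size $k$ omits some guard of each $V_i$, and therefore meets each $V_i$. So it consists of exactly one vertex from each $V_i$. Conversely, every set of this form induces $P$ and dominates all vertices from steps 1, 2 and 4. It dominates the coordinate vertices exactly if its vectors are orthogonal. Hence the $k$-OV instance has an orthogonal tuple if and only if one of the graphs has a solution.

\medskip\noindent\emph{Running time.}
In total time $O(nd)$, list the zero coordinates of every vector, and list for every part and coordinate the vectors of the part that are zero there. In each graph, every adjacency list consists of $O(1)$ intervals of vertex names and at most one precomputed list. We can thus answer each access to the graph in constant time without writing it down. Run the assumed algorithm $O(\log n)$ times on each graph and take the majority answer. The total time is
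\[ O(nd)+O(n^k/t)\cdot t^{1-\varepsilon}\poly(d)\log n\le O\big(n^{k-\varepsilon/2}\poly(d)\log n\big), \]
which refutes $k$-OVH.
\end{proof}

\end{document}
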